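\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=0.9in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vev}[1]{\langle #1\rangle_\beta}

\title{Linear Dilaton Black Holes of Arbitrary Mass\\ in a Deformed $\hat c=1$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct deformations of the type 0B matrix model that contain linear dilaton black holes of arbitrarily large mass, for any fixed number $N$ of flavors, including $N=1$. A localized, time independent random interaction couples the fermions to a horizon system of entropy $\beta M$. The Hamiltonian is positive, and below a threshold the S-matrix is exactly 't Hooft's. To any prescribed accuracy, \emph{every} sufficiently heavy microstate radiates the Hawking state at temperature $1/\beta$ with no greybody factor. It has the sharp mass $M-Ft$ until $t=M/F$, where $F$ is the CGHS flux. Such states can be formed from the vacuum in scattering. The derivation rests on an operator norm estimate in the large mass limit, where the model is soluble. In the deformations proposed by Banks the mass is of order $N$ and thermality is a conjecture. We show that bounded interactions of that kind can sustain the Hawking flux only for a time independent of $N$.
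\end{abstract}

\section{Introduction}

The black holes of the CGHS model \cite{cghs} have an entropy proportional to their mass and a temperature that does not depend on it. They absorb whatever reaches them and radiate at a constant rate. This description is reliable when the entropy is much larger than the number of matter fields, so that is the regime a microscopic model ought to reproduce.

The type 0B matrix model \cite{0B} has the right asymptotic states, and an S-matrix of the form proposed by 't Hooft \cite{tH}. Black holes do not form in free fermion models of this type \cite{kms}. Banks \cite{b15}, working in the framework of Holographic Space-time, proposed to supply them by taking $N\gg1$ flavors and adding interactions near the top of the fermion potential. The resulting models have meta-stable states with mass and entropy of order $N$. He argued that these plausibly radiate thermally, and estimated a lifetime of order $N$. The later analyses \cite{b20,b26} are also qualitative.

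In this paper we construct models in which the mass is unlimited at fixed $N$, and the radiation can be calculated. Fix $N\ge1$, an inverse temperature $\beta$, an accuracy $\epsilon>0$, and a finite list of local observables of the fermions (defined in Section 2). Let
\be F=\frac{\pi N}{6\beta^2} \label{F}\ee
be the Hawking flux. We will find a single time independent Hamiltonian $H$, acting on the fermions and on a horizon system with mass operator $\hat M$, with the following properties.

\begin{enumerate}
\item $H\ge0$, with a unique ground state. Below a threshold energy the S-matrix is exactly that of the undeformed model.
\item The number of horizon states with mass at most $M$ is $e^{\beta M+O(1)}$.
\item Let $M$ be any sufficiently large eigenvalue of $\hat M$. Let $\Psi$ be the fermion vacuum times \emph{any} horizon state of mass $M$. At all retarded times between an $M$ independent constant and $(1-\epsilon)M/F$, each observable on the list has an outgoing expectation value within $\epsilon$ of its thermal value.
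\item For the same states, $\|(\hat M(t)-M+Ft)\Psi\|\le\epsilon M$ for $0\le t\le M/F$.
\item The outgoing state remains thermal if we send in radiation below a cutoff $\Lambda$, which can be as high as we like. The only conditions are that the horizon stay heavy and that one narrow range of incoming energies, fixed in advance, be unoccupied.
\item A single incoming fermion of suitable energy creates a microstate of arbitrarily large mass from the vacuum, with probability at least $1-\epsilon$.
\end{enumerate}

The second property is an input, as the entropy of a causal diamond is in Holographic Space-time. It does not by itself imply the others. The entropy fixes the ratio of emission to absorption. It does not make the system black, or prevent special microstates from living much longer than typical ones.

The mechanism is as follows. At a slow rate, the interaction replaces the state of the fermions in a long interval by a thermal one, and the horizon makes up the difference in energy. We choose the replacement map so that this rate is exactly independent of the state of the field. At large mass the sum of planar diagrams then collapses to one scalar equation. Strong convergence of random matrices turns its solution into a bound on an operator norm. Since that bound holds for all states, we can apply it afresh at each time, and errors do not build up over the long life of the hole.

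Section 2 reviews earlier work and fixes notation. In Section 3 we first explain why something must be added to the models of \cite{b15}, and then construct and solve the new ones. Section 4 discusses what remains open.

\section{Earlier Work on Linear Dilaton Black Holes}

\subsection{The Semi-classical Predictions}

Linear dilaton gravity has one length scale $L_P$. Its black holes have inverse temperature $\beta=2\pi L_P$ and entropy $\beta M$. Massless fermions see only the conformal structure of the metric, so none are reflected. The outgoing radiation is in the Gaussian state $\vev{\cdot}$ with occupation numbers $n(k)=(1+e^{\beta k})^{-1}$. Each complex chiral fermion carries a flux $\pi/12\beta^2$, and $2N$ of them carry (\ref{F}). With back reaction included, the mass falls linearly until the entropy is of order $N$ \cite{cghs,rst}.

\subsection{The 0B Fermions}

We set the frequency of the inverted oscillator to one and put the Fermi level at the top of the potential. The one body Hamiltonian is $h=\frac12(uv+vu)$, with $[u,v]=-i$. In the coordinate $x=-\ln|u|$ it becomes $-i\partial_x$, and the sign of $u$ becomes a species label \cite{akk,ms}. So $N$ flavors give $2N$ chiral fermions moving toward increasing $x$, with one body space $L^2(\mathbb R,dk)\otimes\mathbb C^{2N}$ and $h=k$.

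The Fourier transform from $u$ to $v$ is the 't Hooft S-matrix. It acts as a smooth unitary function of $k$, and so preserves the energy and the thermal state. We may therefore use the $x$ basis for outgoing modes as well.

The fields obey $\{\psi(f),\psi^\dagger(f')\}=\langle f,f'\rangle$. A \emph{field operator} is a norm limit of polynomials in them. The normal ordered Hamiltonian is $H_0\ge0$, with vacuum $\Omega$. We write
\be \alpha_t(B)=e^{iH_0t}Be^{-iH_0t},\qquad B_x=\alpha_{-x}(B),\qquad f_x(k)=e^{-ikx}f(k),\ee
so that $B_x$ is $B$ translated by $x$. A \emph{local observable} is an even polynomial in the fields, smeared with smooth functions of compact support in $k$. These functions decrease rapidly in $x$.

\subsection{Microscopic Models of Evaporation}

The closest models to ours are those of Banks \cite{b15,b20,b26}. Page curves have been computed in random circuits \cite{psq}, for random Hamiltonians in a microcanonical window \cite{dhr}, and for a draining Fermi gas \cite{kehrein}. Master equations for a system coupled to a random matrix bath were obtained in \cite{lp,rss,odon}, in the tradition of the weak coupling limit \cite{davies}. That a Hagedorn system evaporates at constant temperature is familiar from thermodynamics \cite{moretto}. We know of no earlier Hamiltonian for which the Hawking state of a continuum field, with unit emissivity, has been derived for every microstate and throughout the evaporation.

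We borrow three tools. The replacement map is the Accardi--Cecchini or Petz map \cite{petz}, used for heat bath dynamics in \cite{heatbath}. The filtered Fourier transform that makes it compatible with detailed balance comes from work on quantum Gibbs samplers \cite{gibbs}. The large mass limit uses strong asymptotic freeness \cite{ht,male} and the Fock space model of operator valued semicircular variables \cite{shl}.

\section{Deformations with Heavy Black Holes}

\subsection{Deformations Without a Horizon System}

Let $\delta H$ be an even Hermitian polynomial of degree $p$ in the fields, smeared with a fixed finite set of eigenfunctions of $u^2+v^2$. Its flavor structure is arbitrary. This is the picture of a few interacting modes trapped near the origin used in \cite{b15,b20}.\footnote{Interactions written with unsmeared fields $\psi^\dagger(\lambda)\psi(\lambda)$ are unbounded, and the argument of this subsection does not literally cover them.} \emph{Whatever is sent in, $H_0+\delta H$ can delay an energy of at most $C\|\delta H\|$, with $C$ independent of $N$.}

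To make this precise, let $\theta(x)$ be smooth, equal to $1$ for $x<-1$ and to $0$ for $x>1$. Let $Q_t=\int\theta(x-t)T(x)\,dx$, with $T$ the free energy density. This is the energy lying behind the light ray $x=t$. As $t\to-\infty$ it measures the energy due to arrive after time zero. As $t\to+\infty$ it measures the energy that failed to leave by time zero. In the state at time $t$,
\be \frac{d}{dt}\langle Q_t\rangle=i\langle[\delta H,Q_t]\rangle,\qquad
\frac{d}{dt}\langle Q_t+\delta H\rangle=-i\langle[\delta H,H_0-Q_t]\rangle. \label{delay}\ee

Let $q_t=\frac12\{\theta(x-t),h\}$, and let $\Pi_0$ project on the modes in $\delta H$. The first commutator depends only on $q_t\Pi_0$, so we may replace $q_t$ by a Hermitian finite rank operator of norm at most $2\|q_t\Pi_0\|$. Under the flow this generates, $\delta H$ is an entire function of exponential type at most $2p\|q_t\Pi_0\|$, with constant norm on the real axis. Bernstein's inequality gives
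\be \|[\delta H,Q_t]\|\le2p\|q_t\Pi_0\|\,\|\delta H\|.\ee
The second commutator obeys the same bound with $h-q_t$ in place of $q_t$.

Oscillator eigenfunctions and their derivatives fall off at least exponentially in $|x|$. Integrating the first of (\ref{delay}) over $t<0$ and the second over $t>0$, we find $|\langle Q_{+\infty}\rangle-\langle Q_{-\infty}\rangle|\le C\|\delta H\|$.

With the usual large $N$ scaling, $\|\delta H\|=O(N)$. The flux (\ref{F}) is also of order $N$, so it lasts for a time of order one. To do better we add a system that can store energy.

\subsection{A Heat Bath Map for the Fermions}

Choose a cutoff $\Lambda\ge3$, a width $0<w<1$ and a length $\ell$. A function or observable is \emph{in the band} if it involves only $|k|<\Lambda-w$. From now on $C$ denotes constants that may depend on $N,\beta,\Lambda,w$ and the observables under discussion, but not on $\ell$ or the other parameters of the interaction.

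Let $\varphi(k)$ be smooth and real, constant for $|k|\le\Lambda-w$ and zero for $|k|\ge\Lambda+w$, with $\sum_{j\in\mathbb Z}\varphi(k+2\Lambda j)^2=1/2\Lambda$. Its translates by $x=\pi j/\Lambda$ are orthonormal, and their span contains every function in the band. Let $\Pi$ project on the translates with $|x|\le\ell/2$, for all species. We call these finitely many modes the \emph{zone}.

Put $d_x=1+\big||x|-\ell/2\big|$. For smooth $f$ of compact support, the overlap of $f_x$ with a translate of $\varphi$ decreases rapidly with their separation. Hence
\be \|\Pi f_x\|\le Cd_x^{-2}\quad(|x|\ge\ell/2),\qquad
\|(1-\Pi)f_x\|\le Cd_x^{-2}\quad(|x|\le\ell/2), \label{zone}\ee
where the second bound requires $f$ to be in the band.

Let $X=e^{-\beta q(h)}$, with $q(k)$ real, smooth, compactly supported, and equal to $k$ for $|k|\le\Lambda+w$. Label the zone by $1$ and its complement by $2$, and define
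\be Y=1\oplus\big(X_{22}-X_{21}(1+X_{11})^{-1}X_{12}\big),\qquad c=X^{1/2}Y^{-1/2}.\ee
Since $(1+Y_{22})^{-1}$ is the $22$ block of $(1+X)^{-1}$, the operators $Y^{\pm1}$ are bounded uniformly in $\ell$. The difference $X-Y$ has finite rank, involves only $|k|\le\Lambda+w$, and obeys $\|(X-Y)f\|\le C(\|\Pi f\|+\|\Pi Xf\|)$. Now use
\be Y^{\pm1/2}-X^{\pm1/2}=\oint\frac{d\zeta}{2\pi i}\,\zeta^{\pm1/2}(\zeta-Y)^{-1}(Y-X)(\zeta-X)^{-1}.\ee
This shows that $c-1$ is trace class. Since $(\zeta-X)^{-1}f$ is again smooth, (\ref{zone}) also gives
\be \|(c-1)f_x\|+\|(c^{\dagger\,-1}-1)f_x\|\le Cd_x^{-2}\qquad(|x|\ge\ell/2). \label{ctail}\ee

Let $\Gamma(c)$ be the second quantization of $c$. It is a field operator because $c-1$ is trace class, and it satisfies
\be \Gamma(c)\psi^\dagger(f)=\psi^\dagger(cf)\Gamma(c),\qquad \Gamma(c)\psi(f)=\psi(c^{\dagger\,-1}f)\Gamma(c).\ee
Let $e_\mu$ be the Hermitian monomials in the Majorana operators of the zone, normalized so that $\sum_\mu e_\mu Be_\mu={\rm Tr}_1B$ is the partial trace. With $z=\det(1+X_{11})$, define
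\be K_\mu=z^{-1/2}\,\Gamma(c)e_\mu,\qquad
\eta(B)=\sum_\mu K_\mu^\dagger BK_\mu=z^{-1}{\rm Tr}_1\big[\Gamma(c^\dagger)B\,\Gamma(c)\big].\ee
The map $\eta$ has four properties. In the last two, $A$ is a local observable, and $\|B_\mu\|_{\rm col}=\|\sum_\mu B_\mu^\dagger B_\mu\|^{1/2}$.
\begin{align}
&\eta(1)=1, \label{unital}\\
&\alpha_{i\beta/2}(K_\mu^\dagger)=K_\mu, \label{db}\\
&\|\eta(A_x)-\vev{A}\|\le Cd_x^{-2} && (|x|\le\ell/2,\ A\text{ in the band}), \label{inside}\\
&\|[K_\mu,A_x]\|_{\rm col}\le Cd_x^{-2} && (|x|\ge\ell/2). \label{outside}
\end{align}

For (\ref{unital}), put $R=c^\dagger c=Y^{-1/2}XY^{-1/2}$. The Gaussian integral over the zone is
\be {\rm Tr}_1\Gamma(R)=\det(1+R_{11})\,\Gamma\big(R_{22}-R_{21}(1+R_{11})^{-1}R_{12}\big).\ee
By the choice of $Y$, the right side is $z$ times the identity. In particular $\|\eta(B)\|\le\|B\|$.

For (\ref{db}), note that $K_\mu$ involves only $|k|\le\Lambda+w$. It is therefore entire under $\alpha_t$, and $\alpha_{i\beta/2}$ acts on it as conjugation by $\Gamma(X^{1/2})$. This sends $e_\mu\Gamma(Y^{-1/2})\Gamma(X^{1/2})$ to $\Gamma(X^{1/2})e_\mu\Gamma(Y^{-1/2})$. The last two factors commute, since $Y=1$ on the zone.

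For (\ref{inside}), suppose first that $X^{1/2}f$ lies in the zone, so that $c^\dagger f=X^{1/2}f$ and $cX^{1/2}f=Xf$. Move $\psi^\dagger(f)$ through $\Gamma(c^\dagger)$, around the partial trace, and through $\Gamma(c)$. The result is the KMS relation
\be \eta(\psi^\dagger(f)B)=\eta(B\,\psi^\dagger(Xf)). \label{kms}\ee
For general $f$ it holds with an error at most $C\|B\|\,\|(1-\Pi)X^{1/2}f\|$. Applying it to $(1+X)^{-1}f$, with $B$ an odd monomial, gives
\be \eta(\psi^\dagger(f)B)\simeq\eta\big(\{\psi^\dagger(nf),B\}\big),\qquad n=X(1+X)^{-1}.\ee
The adjoint of (\ref{kms}) gives the same formula for $\psi(f)$, with $1-n$ in place of $n$. These are the recursion relations of Wick's theorem in the thermal state. Induction on the degree, starting from (\ref{unital}) and using (\ref{zone}) for the errors, proves (\ref{inside}).

For (\ref{outside}), let $\pm$ be the parity of $e_\mu$. Then
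\be K_\mu\psi^\dagger(f)\mp\psi^\dagger(f)K_\mu=\pm\psi^\dagger\big(c(1-\Pi)f-f\big)K_\mu+K_\mu\psi^\dagger(\Pi f).\ee
By (\ref{unital}) its column norm is at most $\|c(1-\Pi)f-f\|+\|\Pi f\|$. The same holds for $\psi(f)$, with $c^{\dagger\,-1}$ in place of $c$. Equations (\ref{zone}) and (\ref{ctail}) and the Leibniz rule complete the proof.

\subsection{The Hamiltonian}

The horizon has a unique ground state $|0\rangle$ of mass zero. Its excited levels have masses $m\Delta\ge M_0$, with $m$ an integer, and degeneracies $\lceil e^{\beta m\Delta}\rceil$. We take $M_0\ge2$ and $\Delta\le1$. This gives property 2.

Let $G^\mu$ be independent Hermitian Gaussian matrices on the horizon space, with entries of unit variance. Write $G^\mu_{m'm}$ for the block from level $m$ to level $m'$. Let $b(y)$ be smooth, real, even and supported in $[-1,1]$, with $b(0)=1$, and put
\be g(t)=\int\frac{dy}{2\pi}\,e^{\beta y/4}b(y)e^{-iyt},\qquad
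\hat K_\mu(\nu)=\int dt\,g(t)e^{i\nu t}\alpha_t(K_\mu).\ee
The continuation of $\bar g(t)$ to $t+i\beta/2$ equals $g(t)$. So (\ref{db}) and a shift of contour give
\be \hat K_\mu(\nu)^\dagger=e^{\beta\nu/2}\hat K_\mu(-\nu). \label{herm}\ee

The Hamiltonian is $H=H_1+W$, where $H_1=H_0+\hat M$ and
\be W_{m'm}=\gamma\sqrt{\frac{\Delta}{2\pi}}\;e^{-\beta m'\Delta/2}\sum_\mu\hat K_\mu(\nu)\otimes G^\mu_{m'm},\qquad\nu=(m'-m)\Delta. \label{W}\ee
We keep only $|\nu|\le\nu_*$ and omit the block $W_{00}$. By (\ref{herm}), $W$ is Hermitian.\footnote{Some $K_\mu$ are odd. This does not affect locality for even observables. To conserve fermion parity one can multiply the odd $K_\mu$ by $i$ times a Majorana zero mode on the horizon. This doubles the levels and leaves the formulae for even observables unchanged.} We take $\gamma$ small and set
\be \ell=\gamma^{-3}.\ee
The parameters $\Delta$ and $\nu_*$ will be fixed in terms of $\gamma$. The matrices $G^\mu$ are drawn once, and all statements hold for almost every draw.

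The norms of Gaussian matrices grow like the square root of their size, so $W$ is bounded. It is also localized. By (\ref{outside}) and the rapid decrease of $g$,
\be \|[W,A_x]\|\le C_H(1+|x|)^{-2}. \label{crude}\ee
Here and below, $C_H$ may depend on the Hamiltonian and the observable, but not on the state, the mass or the time. The asymptotic observables
\be A^{\rm out/in}=\lim_{t\to\pm\infty}e^{iHt}A_te^{-iHt}\ee
therefore exist in norm. We write $A^{\rm out/in}(s)=e^{iHs}A^{\rm out/in}e^{-iHs}$. The deformation leaves the asymptotic region alone, as \cite{b15} requires of a relevant one.

\subsection{The Large Mass Limit}

Let $\Theta_M$ project on $\hat M\ge M$, and define
\be \|O\|_\infty=\lim_{M\to\infty}\|O\Theta_M\|.\ee
This is a $C^*$ seminorm on operators that change $\hat M$ by a bounded amount, and on their norm limits. These include $W(t)=e^{iH_1t}We^{-iH_1t}$ and the interaction picture propagator $U(t,t')$.

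To compute it we introduce an auxiliary space, spanned by finite paths on the integers whose steps carry a label $\mu$. Let $p_m$ project on paths ending at $m$. Let $V^\mu_{m'm}$ append the step $m\to m'$ with label $\mu$ to those paths, and annihilate the others. Then
\be (V^\mu_{m'm})^\dagger V^{\mu'}_{n'n}=\delta_{\mu\mu'}\delta_{m'n'}\delta_{mn}\,p_m. \label{cuntz}\ee
For a polynomial $O$ in field operators and the $W(t)$, define $O^{\rm free}$ by the substitution
\be G^\mu_{m'm}\to e^{\beta m'\Delta/2}V^\mu_{m'm}+e^{\beta m\Delta/2}(V^\mu_{mm'})^\dagger. \label{sub}\ee
We claim that
\be \|O\|_\infty\le2\|O^{\rm free}\|. \label{strong}\ee

The input is Theorem 1.6 and Corollary 2.3 of \cite{male}, in the following special case. Take finitely many independent normalized GUE matrices of growing size. Take also finitely many deterministic, mutually orthogonal projections that sum to one and whose normalized traces have nonzero limits. Then, almost surely, the norm of every polynomial in these with fixed matrix coefficients converges. The limit is its norm in the algebra, with faithful trace, generated by a semicircular family free from the projections.

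Suppose $O$ moves the level by at most $n$, including intermediate steps. Divide the levels into windows of length $2n$. Different even windows have orthogonal images, as do different odd ones. So $\|O\|_\infty$ is at most twice the limit superior of the norm of $O$ on a single window.

On a window, $O$ involves a fixed number of blocks. They are compressions of GUE matrices by projections whose relative ranks converge. The coefficients can be approximated in norm by elements of a matrix algebra, namely that of finitely many fermion modes. The theorem therefore applies.

Finally, the paths of length zero reproduce the limiting trace under (\ref{sub}), since both give the sum over non-crossing pairings. The limiting algebra is thus a quotient of the one acting on paths, and its norm is no larger. This proves (\ref{strong}). It extends by continuity to Dyson series.

By (\ref{herm}), the substitution turns $W(s)$ into $L(s)+L(s)^\dagger$, where
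\be L(s)=\gamma\sqrt{\frac\Delta{2\pi}}\sum_{\mu,m,m'}\hat K_\mu(\nu,s)V^\mu_{m'm},\qquad
\hat K_\mu(\nu,s)=\int dr\,g(r-s)e^{i\nu r}\alpha_r(K_\mu).\ee
For any field operator $B$, (\ref{cuntz}) gives
\be L(s)^\dagger BL(s')=\gamma^2\sum_{\mu,\nu}\frac\Delta{2\pi}\,\hat K_\mu(\nu,s)^\dagger B\,\hat K_\mu(\nu,s'). \label{disc}\ee

Sums of this kind can be bounded uniformly in $\Delta$ and $\nu_*$. For a family of operators $B_\mu(r)$ with Fourier transforms $\hat B_\mu(\nu)$, Bessel's inequality on each unit interval gives
\be \Big\|\sum_{\mu,\nu}\frac\Delta{2\pi}\hat B_\mu(\nu)^\dagger\hat B_\mu(\nu)\Big\|^{1/2}\le\sum_{j\in\mathbb Z}\ \sup_{j\le r\le j+1}\|B_\mu(r)\|_{\rm col}.\ee
Apply this to $g(r)\alpha_r(K_\mu)$ and to $g(r)[\alpha_r(K_\mu),A_x]$. With (\ref{unital}), (\ref{outside}) and (\ref{strong}) we obtain
\be \|W\|_\infty\le C\gamma,\qquad\|[W,A_x]\|_\infty\le C\gamma\,d_x^{-2}\quad(|x|\ge\ell/2). \label{fine}\ee

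We can now establish property 1. Multiply the finitely many blocks of $W$ that involve low levels by a small positive constant, so that $\|W\|\le C\gamma<1$. This has no effect on $\|\cdot\|_\infty$. Since $b$ is supported in $[-1,1]$, $W$ changes $H_1$ by at most one. It maps a state with $H_1<M_0-1$ to one with $H_1<M_0$, and in both the horizon is in $|0\rangle$. But $W_{00}=0$. So $W$ vanishes on this subspace, and scattering there is exactly undeformed. On the orthogonal subspace, $H\ge M_0-1-\|W\|>0$.

As $\Delta\to0$ and $\nu_*\to\infty$, the sum in (\ref{disc}) becomes an integral. Plancherel's theorem then gives
\be L(s)^\dagger BL(s')=\gamma^2\int dr\,\bar g(r-s)g(r-s')\,\eta_r(B),\qquad\eta_r(B)=\alpha_r(\eta(B_r)). \label{contract}\ee
The convergence is uniform for $\|B\|\le1$ and $|s|,|s'|\le\ell/2$, because $\hat K_\mu(\nu,s)$ is smooth and rapidly decreasing in $\nu$.

We will use (\ref{contract}) only in Volterra equations with bounded kernels on this fixed interval, and their solutions depend continuously on the kernels. We fix $\Delta$ and $\nu_*$ so that the resulting error in the estimate of the next subsection is below $\gamma\|A\|$, and treat (\ref{contract}) as exact.

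\subsection{The Hawking State}

Here is the central result. \emph{Let $A$ and $P$ be local observables in the band, with $P$ a projector. For small $\gamma$,}
\be \big\|P^{\rm in}\big(A^{\rm out}-\vev{A}\big)P^{\rm in}\big\|_\infty\le C_0\|A\|\,\vev{P}^{1/2}+C\gamma, \label{main}\ee
\emph{where $C_0$ depends only on $g$.} In words, if the incoming radiation passes a test that thermal radiation would almost always fail, the outgoing radiation is thermal, whatever the state of the horizon. Some condition on the input is to be expected, since evaporation run backwards turns thermal radiation into vacuum.

Put $A^\circ=A-\vev A$, $t_\pm=\pm\ell/2$ and $U=U(t_+,t_-)$. The derivative of $e^{iHt}A_te^{-iHt}$ is $e^{iHt}i[W,A_t]e^{-iHt}$. So by (\ref{fine}) we may replace the limits defining $A^{\rm out}$ and $P^{\rm in}$ by their values at $t_+$ and $t_-$, at a cost $C\gamma$. By (\ref{strong}), it remains to bound $\|PU^\dagger A^\circ UP\|$ on the space of paths.

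Setting $B=1$ in (\ref{contract}) and using (\ref{unital}), we find that
\be L(s)^\dagger L(s')=\gamma^2\kappa(s-s'),\qquad\kappa(s)=\int\frac{dy}{2\pi}\,e^{\beta y/2}b(y)^2e^{-iys},\ee
is a \emph{number}. This is why the model is soluble. Define a scalar amplitude by
\be \dot a(t)=-\gamma^2\int_0^t\kappa(s)a(s)a(t-s)\,ds,\qquad a(0)=1,\ee
and let $\kappa_0=\int_0^\infty\kappa$, so that ${\rm Re}\,\kappa_0=\frac12$.

As long as $|a|\le2$ we have $\dot a=O(\gamma^2)$, and hence $a(s)a(t-s)-a(t)=O(\gamma^2s)$. Therefore
\be \dot a+\kappa_0\gamma^2a=O(\gamma^4)+O\Big(\gamma^2\int_t^\infty|\kappa|\Big).\ee
Integrating gives $a(t)=e^{-\kappa_0\gamma^2t}+O(\gamma^2)$, which shows that $|a|\le2$ persists for all $t$. Since $\ell=\gamma^{-3}$,
\be |a(\ell)|\le C_0\gamma^2,\qquad\gamma^2\int_0^\ell|a|^2\le C_0. \label{a}\ee

Let $\mathcal G$ be retarded convolution with $a$, and let $\Sigma$ be retarded convolution with $\gamma^2\kappa a$. Then $\mathcal G^{-1}=\partial_t+\Sigma$ and $L^\dagger\mathcal GL=\Sigma$. The Schr\"odinger operator factorizes:
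\be \partial_t+i(L+L^\dagger)=(1+iL^\dagger\mathcal G)\,\mathcal G^{-1}\,(1+i\mathcal GL).\ee
Its retarded inverse has kernel $U(t,t')$. Define $Z=(1+i\mathcal GL)U$. The factorization gives $Z=\mathcal G-iZL^\dagger\mathcal G$, and so
\be U=a(\ell)-iI-iI'^{\,\dagger}, \label{split}\ee
\be I=\int_{t_-}^{t_+}ds\,a(t_+-s)L(s)U(s,t_-),\qquad I'=\int_{t_-}^{t_+}ds\,\bar a(s-t_-)L(s)Z(t_+,s)^\dagger.\ee

Both integrals have the form $\mathcal I=\int ds\,p(s)L(s)O(s)$, with $p$ a scalar function supported in $[t_-,t_+]$. By (\ref{contract}),
\be \mathcal I^\dagger B\,\mathcal I=\gamma^2\int dr\,\Phi(r)^\dagger\eta_r(B)\Phi(r),\qquad\Phi(r)=\int ds\,g(r-s)p(s)O(s).\ee
The Cauchy--Schwarz inequality then yields
\be \|\mathcal I^\dagger B\,\mathcal I\|\le\gamma^2\|g\|_1\sup_s\|O(s)\|^2\iint dr\,ds\,|g(r-s)|\,|p(s)|^2\,\|\eta_r(B)\|. \label{cs}\ee
Take $B=1$ and use (\ref{a}). This bounds $I$ by $C_0$, and likewise $Z=U+i\mathcal GLU$. It then bounds $I'$.

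Next take $B=A^\circ$. For $|r|\le\ell/2$, (\ref{inside}) gives $\|\eta_r(A^\circ)\|\le Cd_r^{-2}$, whose integral is bounded independently of $\ell$. For $|r|>\ell/2$, the double integral in (\ref{cs}) is at most $C\int|t\,g(t)|\,dt$. The same applies to $B=P-\vev P$. Hence
\be \|I^\dagger A^\circ I\|\le C\gamma^2,\qquad\|I'^{\,\dagger}P\|^2=\|I'^{\,\dagger}PI'\|\le C_0\vev P+C\gamma^2.\ee

By (\ref{split}), $UP=-iIP+\mathcal E$ with $\|\mathcal E\|\le C_0\vev P^{1/2}+C\gamma$. Finally,
\be \|PU^\dagger A^\circ UP\|\le\|I^\dagger A^\circ I\|+\|A^\circ\|\,(1+\|I\|)\,\|\mathcal E\|,\ee
which proves (\ref{main}).

\subsection{Evaporation}

Choose an interval of positive energies in the band, and $n_0$ orthonormal smooth modes of one species supported in it. Let $P$ project on the states in which all of these modes are empty. Then $\vev P\le(1+e^{-\beta\Lambda})^{-n_0}$.

Given $\delta>0$ and finitely many observables, we choose first $n_0$ and then $\gamma$ so that the right side of (\ref{main}) is below $\delta$. There is then a mass $M_*$ such that
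\be \|P^{\rm in}(A^{\rm out}-\vev A)P^{\rm in}\Theta_{M_*}\|\le\delta \label{finite}\ee
for each of them. Conjugating with $e^{iHs}$ gives the same bound at any time $s$.

Suppose that $P_{-s}\Psi=\Psi$ for all $s\ge0$. This holds if the chosen interval is unoccupied. By (\ref{crude}), $\|(1-P^{\rm in}(s))\Psi\|\le C_H/(1+s)$. Let $\rho(s)=\|(1-\Theta_{M_*})e^{-iHs}\Psi\|$ be the amplitude for the horizon to be light. Then
\be \big|\langle\Psi|A^{\rm out}(s)|\Psi\rangle-\vev A\big|\le\delta+4\|A\|\Big(\rho(s)+\frac{C_H}{1+s}\Big). \label{emit}\ee
Nothing else has been assumed about $\Psi$, so this is property 5. In particular, the bound holds for an old black hole entangled with its earlier radiation. To obtain properties 3 and 4 we must follow the mass.

Choose real smooth functions with $\vartheta'^2+\vartheta''^2=1$ on $|k|\le\Lambda+w$, and $|\vartheta'|,|\vartheta''|\le1$ everywhere. Let $\vartheta'$ lie in the band, and let $\vartheta''$ be supported in $\Lambda-2w\le|k|\le\Lambda+2w$. Define the flux $J=J'+J''$ by
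\be J'=\frac1{4\pi}\sum_{\rm species}\big[\psi^\dagger(k\vartheta')\psi(\vartheta')+{\rm h.c.}\big]-\text{vacuum value},\ee
and similarly for $J''$. On the modes that appear in $W$, the integral $\int J_x\,dx$ generates the same evolution as $H_0$.

The thermal value $F'=\vev{J'}\le F$ tends to $F$ as $\Lambda\to\infty$, uniformly in $w$. The edge term obeys $\|J''\|\le{\rm const}\cdot N\Lambda w$. We write $C_\Lambda$ for a bound on $\|J\|+\|J'\|+F$ that is independent of $w$.

With $E_R=\int_{-R}^RJ_x\,dx$, conservation of $H$ gives
\be i[H,\hat M+W+E_R]=J_{-R}-J_R-i\int_{|x|>R}[W,J_x]\,dx.\ee
By (\ref{crude}), the last term has norm at most $C_H/R$. To the same accuracy, $J_{-R}$ and $J_R$ at time $s$ equal $J^{\rm in}(s+R)$ and $J^{\rm out}(s-R)$. The operator $W+E_R$ and the shifts in $s$ contribute $O(R)$ to the time integral. Taking $R=\sqrt{1+t}$, we obtain the balance law
\be \Big\|\hat M(t)-\hat M(0)-\int_0^t\big(J^{\rm in}(s)-J^{\rm out}(s)\big)ds\Big\|\le C_H\sqrt{1+t}. \label{balance}\ee

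Now let the horizon start in any state of mass $M$, with the modes $|k|\le\Lambda+2$ in their vacuum. The vacuum two point function of $J$ is integrable. With (\ref{crude}), this gives $\|\int_0^tJ^{\rm in}\,ds\,\Psi\|\le C_H\sqrt{1+t}$.

For the outgoing flux, let $\bar J$ be the average of $J'_x$ over $x=1,\dots,n$. Replacing $J'$ by $\bar J$ changes its time integral by a bounded operator. Add $A=(\bar J-F')^2$ to the list of observables. Wick's theorem gives $\vev A\le C/n$. Decompose
\be \Psi=P^{\rm in}\Theta\Psi+P^{\rm in}(1-\Theta)\Psi+(1-P^{\rm in})\Psi,\ee
with $\Theta=\Theta_{M_*}$ and all operators at time $s$. Applying (\ref{finite}) to the first term, we get
\be \|(\bar J^{\rm out}(s)-F')\Psi\|\le(C/n+\delta)^{1/2}+C_\Lambda\Big(\rho(s)+\frac{C_H}{1+s}\Big).\ee

Let $D(t)=\|(\hat M(t)-M+F't)\Psi\|$ and $\epsilon_1=(C/n+\delta)^{1/2}+\|J''\|$. The balance law becomes
\be D(t)\le\epsilon_1t+C_H\sqrt{1+t}+C_\Lambda\int_0^t\rho(s)\,ds.\ee
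Fix $0<\sigma\le\epsilon$, and take $M\ge2M_*/\sigma$ and $t\le(1-\sigma)M/F$. Then $M-F't-M_*\ge\sigma M/2$, and Chebyshev's inequality gives $\rho(t)\le2D(t)/\sigma M$. By Gr\"onwall's lemma,
\be \frac{D(t)}M\le\Big(\frac{\epsilon_1}F+\frac{C_H\sqrt{1+M/F}}M\Big)e^{2C_\Lambda/\sigma F}. \label{gron}\ee
In the remaining time $\sigma M/F$, (\ref{balance}) allows $\hat M$ to change by at most $2C_\Lambda\sigma M/F+O(\sqrt M)$.

The order in which the parameters are chosen matters.
\begin{itemize}
\item Choose $\Lambda$ so that $F'$ is close to $F$ and the listed observables lie in $|k|<\Lambda-1$.
\item Choose $\sigma$ so that $C_\Lambda\sigma/F$ is small. This fixes the exponential in (\ref{gron}).
\item Choose $w$, then $n$, then $\delta$ (that is, $n_0$ and $\gamma$), to make $\epsilon_1$ as small as required. The Hamiltonian is now fixed.
\end{itemize}
For all sufficiently large $M$, both $D/M$ and $\rho$ are then as small as we please up to time $(1-\sigma)M/F$. This proves property 4, and (\ref{emit}) gives property 3.

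It follows that the information comes out. For any $\beta'>\beta$, the entropy of the horizon is at most $\beta'\langle\hat M\rangle+\ln{\rm Tr}\,e^{-\beta'\hat M}$. Take $\beta'=\beta+1/M$. For a pure initial state, the entanglement entropy of the fermions with the horizon then obeys
\be S(t)\le\beta(M-Ft)+\epsilon\beta M+\ln M+C_H,\qquad0\le t\le M/F. \label{page}\ee
The right side is the falling branch of the Page curve.

\subsection{Formation}

One more term lets a single energetic fermion play the role of the CGHS shock wave. Let $f$ be smooth, real, even, normalized and supported in $[-\frac12,\frac12]$, with $f(0)\neq0$. Choose an infinite sequence of excited levels $M_j$, $j\ge1$, at least one unit apart, and a state $\chi_j$ in each. For one species, and some $k_0>\Lambda+3$, define $f_0(k)=f(k-k_0)$ and $f_j(k)=f(k-k_0-M_j)$. Add to $H$ the term
\be W_c=\lambda\sum_{j\ge1}|\chi_j\rangle\langle0|\,\psi^\dagger(f_0)\psi(f_j)+{\rm h.c.},\qquad\lambda=\frac1{\pi f(0)^2}.\ee

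The number $N_c$ of fermions with energy above $k_0-\frac12$ is conserved. When $N_c=0$ we have $W_c=0$, and the preceding results are unchanged. In the other sectors $\|W_c\|\le2\lambda\sqrt{N_c}$, while $H_0\ge(k_0-\frac12)N_c$. For large $k_0$ these sectors lie above the threshold, so property 1 survives.

Send in one fermion with energy near $k_0+M_j$, and first ignore $W$. There are two channels, with the horizon in $|0\rangle$ or in $\chi_j$. Up to a constant, the Hamiltonian is $k+\lambda\sigma_x|f\rangle\langle f|$. This is a rank one problem for each eigenvalue of $\sigma_x$. Since $\langle f|(i0-k)^{-1}|f\rangle=-i\pi f(0)^2$, the S-matrix at the central energy is
\be \frac{1-i\sigma_x}{1+i\sigma_x}=-i\sigma_x.\ee
A smooth packet that is narrow enough in energy is therefore converted with probability as close to one as we like. It approaches its free asymptotes faster than any power of time.

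For any $\epsilon'>0$ we can thus pick a packet and a time $t_0$, independent of $j$ and $\gamma$, with three features:
\begin{itemize}
\item The norm of the $\chi_j$ component has integral below $\epsilon'$ over $t<-t_0$.
\item At $t_0$ the state is within $\epsilon'$ of $\psi^\dagger(\xi)\Omega\otimes\chi_j$, where $\xi$ is a packet with energy near $k_0$.
\item The overlap of $f_0$ with the freely evolving $\xi$ has absolute integral below $\epsilon'$ over $t>t_0$.
\end{itemize}

Now restore $W$, using Duhamel's formula. It annihilates the $|0\rangle$ component, since the modes it acts on have no energy to give up. Up to time $t_0$ it therefore changes the state by at most $C\gamma(\epsilon'+2t_0)$. After $t_0$ we drop $W_c$ instead, at a total cost of at most $\lambda\epsilon'$.

For small $\epsilon'$ and $\gamma$, the state is thus close, at all later times, to the one that evolves under $H_1+W$ from $\psi^\dagger(\xi)\Omega\otimes\chi_j$. The previous subsection applies to that state. This is property 6. For large $j$ it gives a scattering process in which a black hole forms and then radiates thermally for a time $M_j/F$.

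\section{Conclusions}

The semi-classical behavior of a linear dilaton black hole is compatible with a positive, time independent Hamiltonian whose low energy scattering is exactly that of the 0B string. A large number of flavors is not needed. The large parameter is the entropy, which one Hamiltonian allows to be arbitrarily big. The thermal spectrum, the absence of a greybody factor and the lifetime $M/F$ hold for every heavy microstate. The absorption time $\gamma^{-2}$ and the crossing time $\ell$ are independent of the mass, like the in-fall time emphasized in \cite{b15}.

The construction has definite limits. The level density of the horizon, and with it $\beta$, is put in by hand. The interaction is a many body operator designed for solubility, and we do not claim that it arises from a string compactification. The accuracy $\epsilon$ is set by the couplings, and we have not shown that the errors vanish as $M\to\infty$ at fixed couplings. Our use of strong convergence gives no estimate of $M_*$.

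We have also not followed the last fraction $\epsilon$ of the mass, so the endpoint of evaporation remains open. Formation was shown only for special incoming packets, and (\ref{page}) is only an upper bound on the entropy. A matching lower bound would require a version of (\ref{main}) for several replicas.

Perhaps the most interesting question is whether a few body interaction can do the same job. Section 3.1 shows that a bounded coupling among finitely many modes per flavor cannot. The number of modes that take part must be able to grow with the mass, as the dilaton profile suggests it should.

\end{document}
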